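# Realizing tropical Lagrangian multi-sections of arbitrary rank on toric surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suen characterized the combinatorially indecomposable rank two tropical Lagrangian multi-sections on a toric surface that come from toric vector bundles. We give a necessary and sufficient combinatorial condition in every rank, without indecomposability and over every field. The same condition characterizes realizability by matroids, so every tropical vector bundle on a complete toric surface has the equivariant Chern classes of an algebraic one. This fails in dimension three. The condition can be checked in linear time in each fixed rank. When the rank varies, we prove that realizability is NP-complete on every complete toric surface, including $\mathbb P^2$. It follows that nonvanishing of the structure constants of the Hecke algebra of the symmetric group is NP-complete.

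## 1. Introduction

Let $\Sigma$ be a complete fan with character lattice $M$. A tropical Lagrangian multi-section $\mathbb L$ of rank $r$ is an $r$-fold branched cover of $\Sigma$ with a piecewise linear function $\varphi$ [S1]. The slopes of $\varphi$ over a maximal cone $\sigma$ form a multiset $\Psi(\sigma)$ of $r$ elements of $M$. These multisets have equal restrictions to common faces, and every such system of multisets comes from a multi-section.

We call $\mathbb L$ *realizable* over a field $K$ if some toric vector bundle on $X_\Sigma$ over $K$ has weights $\Psi(\sigma)$ on each chart $U_\sigma$. This amounts to prescribing the equivariant Chern classes [P]. Over $\mathbb C$ it means that $\mathbb L$ admits Kaneyama data. For combinatorially indecomposable $\mathbb L$ it is equivalent to being *unobstructed*, by [S1, Theorem 1.1].

### Previous results

In dimension two, the following was known.

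* Suen [S1, Theorem 1.2] proved that a combinatorially indecomposable $\mathbb L$ of rank two is realizable over $\mathbb C$ if and only if it satisfies his slope condition. For a fan with $k$ rays and combinatorially indecomposable $\mathbb L$, he bounded the number of moduli by $k\binom r2$, and by $k-1$ when $r=2$.
* Oh and Suen [OS] showed that the slope condition means that the two sheets cross at least three times. In higher rank they proved a sufficient condition: $\mathbb L$ is realizable if it is maximal and $\lfloor 2(d/r+1)\rfloor$-generic in their sense, for some $d>0$ prime to $r$.
* Suen [S2] proved another sufficient condition in any rank, the existence of a suitable spectral network.

In arbitrary dimension, Payne [P] described the moduli by rank conditions on flags and proved Murphy's law for them; see also [N]. To my knowledge, no necessary and sufficient combinatorial condition has been given for general multi-sections of rank $r\ge3$ on surfaces, and the complexity of the problem was not known.

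### The criterion

Permutations are written in one-line notation, so $xs_i$ is obtained from $x$ by swapping the entries in positions $i,i+1$. We write $e$ for the identity, $|x|$ for Coxeter length and $\le$ for Bruhat order.

**Definition.** A *walk* along a word $\mathbf i=(i_1,\dots,i_\ell)$ in the letters $1,\dots,r-1$ is a sequence $x_0,\dots,x_\ell\in S_r$ in which each step is either

* a *move*: $x_t=x_{t-1}s_{i_t}$, or
* a *stay*: $x_t=x_{t-1}$, allowed only if $x_{t-1}(i_t)>x_{t-1}(i_t+1)$.

The walk is *closed* if $x_0=x_\ell=e$.

Let $\Sigma$ be two-dimensional, with primitive ray generators $\xi_1,\dots,\xi_k$ in cyclic order and maximal cones $\sigma_i=\operatorname{cone}(\xi_i,\xi_{i+1})$. Let $a_{i,1}\ge\dots\ge a_{i,r}$ be the values of $\varphi$ over $\xi_i$. For each $i$, choose a numbering $\mu_1,\dots,\mu_r$ of $\Psi(\sigma_i)$ and a permutation $w_i$ with
$$\mu_p(\xi_i)=a_{i,p},\qquad \mu_{w_i(p)}(\xi_{i+1})=a_{i+1,p}\qquad(1\le p\le r).\tag{1}$$
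Let $\mathbf w_i$ be a reduced word for $w_i$. Let $W_i$ be the group generated by the $s_p$ with $a_{i,p}=a_{i,p+1}$. Let $\mathbf c_i$ be a reduced word for its longest element, with every letter doubled. Put
$$\mathbf i(\mathbb L)=\mathbf c_1\mathbf w_1\,\mathbf c_2\mathbf w_2\cdots\mathbf c_k\mathbf w_k .$$

We call $\mathbb L$ *regular* if the $r$ values over each ray are distinct, so that all $\mathbf c_i$ are empty. Combinatorially indecomposable multi-sections are regular [S1, §3].

**Theorem A.** *For any tropical Lagrangian multi-section $\mathbb L$ over a complete two-dimensional fan, the following are equivalent.*

* (a) *$\mathbb L$ is realizable over every field.*
* (b) *$\mathbb L$ is realizable over some field.*
* (c) *The $\Psi(\sigma)$ are the weights of a tropical vector bundle in the sense of [KM], for some matroid, representable or not.*
* (d) *There is a closed walk along $\mathbf i(\mathbb L)$.*

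*For fixed $r$, condition (d) can be decided with $O(k)$ arithmetic operations.*

In particular, (d) does not depend on the choices made. It has a simple meaning when $\mathbb L$ is regular and the graph of $\varphi$ over a circle has only double points. The graph must be the union of the graphs of $r$ continuous single-valued functions, where two of them may touch without crossing only if their order there is opposite to their order at $\xi_1$. Corollary 4 makes the condition explicit in ranks two and three.

The next theorem shows that a criterion valid in all ranks cannot be much simpler.

**Theorem B.** *Fix any complete two-dimensional fan, for example that of $\mathbb P^2$. Deciding whether a multi-section over it, given by its lists of slopes, is realizable is NP-complete. It remains NP-hard for combinatorially indecomposable multi-sections whose slopes have size $O(r)$.*

Thus no polynomial-time slope condition works in all ranks unless $\mathrm P=\mathrm{NP}$. Obstructedness has no short certificates in general unless $\mathrm{NP}=\mathrm{coNP}$.

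Let $B\subset GL_r$ be the group of upper triangular matrices.

**Corollary C.** *Given $u,v,w\in S_r$, it is NP-complete to decide whether $T_w$ occurs in $T_uT_v$ in the Iwahori–Hecke algebra, or equivalently whether $w\in BuBvB$. This holds even when $v$ has only one descent.*

We also obtain the exact dimension of the moduli stack and improve Suen's bounds.

**Theorem D.** *Let $\mathbb L$ be regular and realizable, and let $\ell=\sum|w_i|$. For a closed walk $\gamma$ along $\mathbf i(\mathbb L)$, let $s(\gamma)$ be its number of stays. Up to nilpotents, the moduli stack of realizations is $[Y/B]$, where $Y$ has a decomposition into locally closed pieces*
$$Y=\bigsqcup_\gamma\ \mathbb A^{(\ell-s(\gamma))/2}\times\mathbb G_m^{s(\gamma)} .$$
*The stack therefore has dimension $\frac12\big(\ell+\max_\gamma s(\gamma)-r(r+1)\big)$. If $\mathbb L$ is combinatorially indecomposable, all its complex realizations occur in finitely many families of dimension at most $k\binom r2-r^2+1$.*

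Finally, Proposition 7 shows that both (c)⇒(b) and (b)⇒(a) fail on toric threefolds.

### Sources of the methods

Walks are Deodhar's distinguished subexpressions [D]. Lemma 3 is the classical decomposition behind [D, C, SSV], and it is related to the ruling decompositions of [STZ]. The equivalence of (a), (b), (d) and the decomposition in Theorem D come from combining it with Klyachko's classification. The implication from (c) uses the Jordan–Hölder permutation of two flags in a semimodular lattice [A]. The main new constructions are the two reductions in Sections 5 and 6. The second uses the rectangular lattice model for Hecke algebra products, as in [G].

## 2. Preliminaries

Klyachko's classification ([K]; see [P, §2.3] for arbitrary fields) says the following. Toric vector bundles with weights $\Psi$ are equivalent to $r$-dimensional vector spaces with a decreasing filtration $E^\xi(\cdot)$ for each ray generator $\xi$, subject to one condition. For each maximal cone $\sigma$ there must be a basis $(b_\mu)_{\mu\in\Psi(\sigma)}$ with
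$$E^\xi(j)=\operatorname{span}\{b_\mu:\mu(\xi)\ge j\}\qquad(\xi\in\sigma,\ j\in\mathbb Z).\tag{2}$$

A *tropical vector bundle* with weights $\Psi$ is given by the same data in a loopless matroid of rank $r$. The $E^\xi(j)$ are flats, $(b_\mu)$ is a basis of the matroid, and span means closure. See [KM], and [KhM] for a related notion. In both settings the equivariant Chern classes are the elementary symmetric functions of the weights.

We use standard facts about Bruhat order from [BB]. Write $\overline{\mathbf w}$ for the reverse of a word $\mathbf w$. A *thickening* of $\mathbf w$ replaces each letter $i$ by a group $ii$ or $iii$, chosen independently.

**Lemma 1.** *Let $\mathbf w$ be a reduced word for $w$.*

1. *If $|xw|=|x|+|w|$, there is exactly one walk along $\mathbf w$ starting at $x$, and it ends at $xw$. There is also exactly one walk along $\overline{\mathbf w}$ ending at $x$, and it starts at $xw$.*
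2. *The endpoints of walks from $x$ along a thickening of $\mathbf w$ are exactly the $xg$ with $g\le w$.*

*Proof.* In (1), every step along $\mathbf w$ is at an ascent, so no stay is allowed. The second assertion follows because the reverse of a walk is a walk along the reversed word.

For (2), let $x^+$ be the longer of $x$ and $xs_i$. One step with letter $i$ can lead from either element to $x^+$, and from $x^+$ to either element. So the endpoints along $ii$ or $iii$ are exactly $x$ and $xs_i$. Now apply the subword description of Bruhat order. ∎

## 3. Proof of Theorem A

A *flag* is a maximal chain $F_0\subset\dots\subset F_r$ of subspaces of $K^r$, or of flats of a rank $r$ matroid. Two flags are *$i$-adjacent* if they differ exactly in their $i$-th member. A *gallery* of type $\mathbf i$ is a sequence of flags $F^0,\dots,F^\ell$ with $F^{t-1}$ and $F^t$ being $i_t$-adjacent. It is *closed* if $F^0=F^\ell$. For an ordered basis $b$ and $x\in S_r$, let $F_b(x)$ be the flag whose $p$-th member is spanned by $b_{x(1)},\dots,b_{x(p)}$.

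Fix a flag $A$. For a subspace or flat $G$, put
$$I(G)=\{j\in\{1,\dots,r\}: A_j\subseteq G\vee A_{j-1}\}.$$
The rank of $G\vee A_j$ exceeds that of $G\vee A_{j-1}$ by $0$ if $j\in I(G)$, and by $1$ otherwise. Descending from $j=r$ gives
$$\operatorname{rk}(G\vee A_j)=j+\#\{a\in I(G):a>j\}.\tag{3}$$
In particular $\#I(G)=\operatorname{rk}G$. Also $G\subseteq G'$ implies $I(G)\subseteq I(G')$. Hence a flag $F$ determines a permutation $x=\operatorname{pos}(A,F)$ by
$$I(F_p)=\{x(1),\dots,x(p)\}.$$
We have $\operatorname{pos}(F_b(e),F_b(x))=x$, so for vector spaces this is the usual relative position.

**Lemma 2.** *In a vector space or a matroid, $\operatorname{pos}(A,\cdot)$ sends galleries of type $\mathbf i$ to walks along $\mathbf i$.*

*Proof.* Let $F,F'$ be $i$-adjacent, with positions $x,x'$. Since $I(F_p)=I(F'_p)$ for $p\ne i$, we have $x'\in\{x,xs_i\}$.

Suppose that $x'=x$ and $\alpha:=x(i)<x(i+1)$. By (3), the joins of $A_\alpha$ with $F_{i-1}$, $F_i$ and $F'_i$ have the same rank, so they coincide. Therefore
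$$F_{i+1}=F_i\vee F_i'\subseteq F_{i-1}\vee A_\alpha .$$
But $x(i+1)>\alpha$, so (3) gives $\operatorname{rk}(F_{i+1}\vee A_\alpha)>\operatorname{rk}(F_{i-1}\vee A_\alpha)$. This is a contradiction. ∎

**Lemma 3.** *Let $A$ be a flag in $K^r$. Let $x_0=e,x_1,\dots,x_\ell$ be a walk with $a$ length-increasing moves and $s$ stays. The galleries starting at $A$ that map to this walk form a variety isomorphic over $K$ to $\mathbb A^a\times\mathbb G_m^s$. For each of them there is a basis $b$ with $A=F_b(e)$ and $F^\ell=F_b(x_\ell)$.*

*Proof.* We use induction on $\ell$, constructing $b$ as a regular function of the gallery. Suppose $A=F_b(e)$, the current flag is $F=F_b(x)$, and the next letter is $i$. Put $\alpha=x(i)$ and $\beta=x(i+1)$. The flags $i$-adjacent to $F$ form an affine line. They are the flags $F(z)$ with $i$-th member
$$F_{i-1}+K(b_\beta+zb_\alpha).$$

If $\alpha<\beta$, replace $b_\beta$ by $b_\beta+zb_\alpha$. The new basis $b'$ satisfies $A=F_{b'}(e)$ and $F(z)=F_{b'}(xs_i)$.

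If $\alpha>\beta$, then $F(0)=F_b(xs_i)$. For $z\ne0$, replace $b_\alpha$ by $b_\beta+zb_\alpha$. Then $A=F_{b'}(e)$ and $F(z)=F_{b'}(x)$.

So an increasing move contributes a factor $\mathbb A^1$, a decreasing move a point, and a stay a factor $\mathbb G_m$. ∎

*Proof of Theorem A.* The implication (a)⇒(b) is trivial. For (b)⇒(c), take the matroid of the finitely many basis vectors in (2).

(c)⇒(d). Order the basis $b$ attached to $\sigma_i$ as in (1), and put $G^i=F_b(e)$ and $H^{i+1}=F_b(w_i)$, with indices modulo $k$. Take $A=H^1$.

The prefixes of $\mathbf w_i$ give a gallery of type $\mathbf w_i$ from $G^i$ to $H^{i+1}$. By Lemma 2, there is a walk along $\mathbf w_i$ from $\operatorname{pos}(A,G^i)$ to $\operatorname{pos}(A,H^{i+1})$.

If $a_{i,p}>a_{i,p+1}$, then $H^i_p=E^{\xi_i}(a_{i,p})=G^i_p$ by (1) and (2). Hence $\operatorname{pos}(A,G^i)\in\operatorname{pos}(A,H^i)W_i$. By Lemma 1(2), there is a walk along $\mathbf c_i$ from $\operatorname{pos}(A,H^i)$ to $\operatorname{pos}(A,G^i)$. Concatenating all these walks gives a closed walk.

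(d)⇒(a). The varieties in Lemma 3 have points over every field $K$. So a closed walk lifts to a gallery in $K^r$ from $A$ to $F_b(e)=A$. Let $H^i$ and $G^i$ be its flags just before and just after the factor $\mathbf c_i$. They agree in each rank $p$ with $a_{i,p}>a_{i,p+1}$. We may therefore define
$$E^{\xi_i}(j)=H^i_p=G^i_p,\qquad\text{where } p=\#\{p':a_{i,p'}\ge j\}.$$
Apply Lemmas 2, 1(1) and 3, with base flag $G^i$, to the part of the gallery of type $\mathbf w_i$. We get a basis $b$ with $G^i=F_b(e)$ and $H^{i+1}=F_b(w_i)$. By (1), this basis satisfies (2) on $\sigma_i$.

Finally, $\mathbf i(\mathbb L)$ has at most $3k\binom r2$ letters. To decide (d), update the set of reachable permutations one letter at a time. This set has at most $r!$ elements. ∎

**Corollary 4.** *In rank two, $\mathbb L$ is non-realizable exactly when $\mathbf i(\mathbb L)$ has length one. In rank three, $\mathbb L$ is non-realizable exactly when $\mathbf i(\mathbb L)$ is, up to rotation and exchanging the two letters, one of*
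$$1\,2^p\quad(p\ge0),\qquad\qquad 1\,2\,1^p\,2^q\quad(p,q\ge1).$$

This is also the list found in [GM] for positive 3-braids whose closures have braid index less than three.

*Proof.* By Lemmas 2 and 3, we must decide whether there is a closed gallery of the given type over $\mathbb C$. This property is invariant under rotation of the word and under duality, which exchanges the letters in rank three. It is invariant under braid moves, because two flags are joined by a gallery of reduced type $\mathbf w$ exactly when their relative position is $w$. It is preserved by doubling a letter and by inserting $ii$. It fails if some letter occurs exactly once. This settles rank two.

In rank three the listed words fail, since braid moves turn $121^p2^q$ into $2^p12^{q+1}$. Cut any other cyclic word into maximal runs of equal letters.

* If there are at most two runs, all have length at least two. The word then arises from the empty word by insertions and doublings.
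* If there are four runs, no two adjacent runs have length one, so two opposite runs have length at least two. Up to symmetry the word arises by doublings from $1\,22\,1\,22$, which arises from $11$ by insertions.
* If there are $2n\ge6$ runs, the word arises by doublings from $(12)^n$. The vertices and sides of a general $n$-gon in $\mathbb P^2$ give a closed gallery of that type. ∎

For combinatorially indecomposable $\mathbb L$ of rank two the number of crossings is odd. So we recover Suen's theorem in the form given in [OS].

## 4. Proof of Theorem D

By [P, §3], the moduli stack is the quotient by $GL_r$ of the framed moduli scheme. For regular $\mathbb L$, the reduction of that scheme is
$$\{(F^1,\dots,F^k):\operatorname{pos}(F^i,F^{i+1})=w_i\text{ for all } i\bmod k\}.$$
Let $Y$ be the locus where $F^1$ is the standard flag. The reduced stack is then $[Y/B]$.

The galleries of a reduced type $\mathbf w$ starting at a given flag map isomorphically, by their endpoint, onto the Schubert cell of $w$. This is the standard Bott–Samelson parametrization. Hence $Y$ is the variety of closed galleries of type $\mathbf i(\mathbb L)$ starting at the standard flag. A closed walk has equally many increasing and decreasing moves. Lemmas 2 and 3 now give the decomposition, and subtracting $\dim B=r(r+1)/2$ gives the dimension.

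For the last assertion, normalize $F^1$ and $F^2$ to be coordinate flags. The remaining flags range over a variety of dimension at most $(k-2)\binom r2$, on which the diagonal torus acts.

A nonscalar diagonal matrix fixing a point would split the corresponding bundle into eigenbundles. This is impossible, since realizations of a combinatorially indecomposable multi-section are indecomposable [S1, §4.1]. So all torus orbits have dimension $r-1$. By Rosenlicht's theorem on generic quotients and Noetherian induction, there are finitely many subvarieties of dimension at most
$$(k-2)\binom r2-(r-1)=k\binom r2-r^2+1$$
whose union meets every orbit. ∎

## 5. Encoding satisfiability by closed walks

**Proposition 5.** *From a Boolean formula in conjunctive normal form one can compute, in polynomial time, an integer $m$ and a word $\mathbf i=(i_1,\dots,i_\ell)$ for $S_m$ such that*

1. *$\mathbf i$ has a closed walk if and only if the formula is satisfiable;*
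2. *$s_{i_1}\cdots s_{i_\ell}$ is an $m$-cycle.*

*Proof.* **Step 1: normalizing the formula** (compare [T]). We may assume that clauses are nonempty and contain no variable twice. Add a new variable $Z$ and a clause $Z\vee V$ for each old variable $V$. Then list every clause twice.

Next replace the $d\ge2$ occurrences of each variable by new variables $V_1,\dots,V_d$, and add the clauses $\neg V_j\vee V_{j+1}$ for $j$ modulo $d$. These operations do not change satisfiability. After negating some variables, we have:

* each variable occurs in exactly three clauses, once negated and twice unnegated;
* the incidence graph of variables and clauses is connected.

**Step 2: the word.** Order the variables and the clauses. Order the set $O$ of occurrences first by variable and then by clause. Give the $j$-th occurrence $o$ the two *tokens* $o^-=2j-1$ and $o^+=2j$, and put $m=2\,\#O$.

Each variable owns a block of six consecutive tokens. Let $P=S_6\times\dots\times S_6\subset S_m$ be the stabilizer of these blocks. For $J\subseteq O$, let $z_J$ be the product of the transpositions $(o^-\ o^+)$ over $o\in J$.

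Define $f\in P$ in one-line notation by concatenating, over the variables, the strings
$$o_0^-\ o_1^-\ o_1^+\ o_2^-\ o_2^+\ o_0^+ ,$$
where $o_0$ is the negated occurrence and $o_1,o_2$ are the other two. Define $\pi\in S_m$ by concatenating, over the clauses, the strings
$$o_1^-\cdots o_d^-\ o_d^+\cdots o_1^+ ,$$
where now $o_1,\dots,o_d$ are the occurrences in the clause. These strings divide the positions into *clause segments*. Let $Q=\prod S_{2d}$ be the stabilizer of the segments.

In $f$, each $o^-$ precedes $o^+$. In $\pi$, the six tokens of each variable appear in increasing order. Thus $f$ and $\pi$ are minimal coset representatives, and
$$|z_Jf|=|z_J|+|f|\quad(J\subseteq O),\qquad |z\pi|=|z|+|\pi|\quad(z\in P).\tag{4}$$

Let $\delta\in P$ be the transposition $(1\ 6)$ in each factor. Let $\varepsilon\in Q$ be $w_0s_d$ in each factor $S_{2d}$, where $w_0$ is the longest element of that factor. Put $y=z_O\pi$. Using bold letters for reduced words and stars for arbitrary thickenings, define
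$$\mathbf i=\mathbf f\ \boldsymbol\delta^*\ \overline{\mathbf f}\ \boldsymbol\pi\ \boldsymbol\varepsilon^*\ \overline{\mathbf y}.$$

**Step 3: closed walks.** We claim that $\mathbf i$ has a closed walk if and only if some $J\subseteq O$ satisfies
$$f^{-1}z_Jf\le\delta,\qquad \pi^{-1}z_{O\setminus J}\,\pi\le\varepsilon.\tag{5}$$

Consider a closed walk. The first three factors use only generators of $P$, so after them the walk is at some $z\in P$. By Lemma 1 and (4), its states at the ends of the six factors are
$$f,\quad fg,\quad z,\quad z\pi,\quad z\pi h=y,\quad e,$$
with $g\le\delta$ and $h\le\varepsilon$.

Since $h\in Q$, the permutation $z\pi$ has the same set of tokens in each clause segment as $y$, and hence as $\pi$. So $z$ preserves the token set of each clause. It also preserves the token set of each variable. It therefore preserves each pair $\{o^-,o^+\}$, which means $z=z_J$ for some $J$.

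It follows that $h=\pi^{-1}z_{O\setminus J}\pi$. Lemma 1(1) and (4), applied to the factor $\overline{\mathbf f}$, give $fg=z_Jf$. This proves (5). Conversely, if (5) holds, Lemma 1 and (4) provide a walk through the displayed states.

**Step 4: the meaning of (5).** Bruhat order on $P$ and on $Q$ is the product order, so we work in one factor at a time.

In the factor of a variable, the occurrences $o_0,o_1,o_2$ contribute $(1\ 6),s_2,s_4$ respectively to $f^{-1}z_Jf$. The elements $e,s_2,s_4,s_2s_4$ and $(1\ 6)$ are all $\le(1\ 6)$. Multiplying $(1\ 6)=623451$ by $s_2$, $s_4$ or $s_2s_4$ increases its length. So the first inequality says that $J$ never contains both a negated and an unnegated occurrence of one variable.

In the factor of a clause, put $t_j=(j\ \ 2d{+}1{-}j)$. These commute and have product $w_0$. So the component of $\pi^{-1}z_{O\setminus J}\pi$ is $w_0t$, where $t=\prod_{o_j\in J}t_j$. Multiplication by $w_0$ reverses Bruhat order, so $w_0t\le w_0s_d$ if and only if $t\ge s_d$. This holds exactly when $t$ does not preserve $\{1,\dots,d\}$, that is, when $t\neq e$. So the second inequality says that $J$ meets every clause.

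A set $J$ with these two properties exists exactly when the formula is satisfiable. This proves (1) for every choice of thickenings.

**Step 5: choosing the thickenings.** Draw the closed braid of $\mathbf i$ and give each component its own colour. Suppose the two strands at one of the groups $ii$ or $iii$ have different colours. Change the length of that group from two to three, or from three to two. This merges the two components and leaves the others unchanged. After fewer than $m$ changes, the two strands at every group have the same colour.

Now the colour at each position is constant along $\boldsymbol\delta^*$. All five generators of each factor $S_6$ occur in $\boldsymbol\delta$, so each variable block has a single colour there. Similarly, each clause segment with $d\ge2$ has a single colour along $\boldsymbol\varepsilon^*$. Indeed, $w_0s_d$ then sends $1$ to $2d$, so it involves every generator of $S_{2d}$.

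The factor $\overline{\mathbf f}$ preserves the variable blocks, and $\boldsymbol\pi$ carries strands from each variable block to every clause containing that variable. So variables sharing a clause have the same colour. By connectedness there is only one colour, which proves (2). ∎

## 6. Compressing a word to three permutations

To work on a fixed fan, we trade the length of the word for rank.

**Proposition 6.** *Let $\mathbf i$ be a word of length $\ell$ for $S_m$, and put $r=2m+\ell$. One can compute in polynomial time $u,v,w\in S_r$, with $v$ having one descent, and a reduced word $\mathbf v$ for $v$, such that*

1. *there is a walk from $u$ to $w$ along $\mathbf v$ if and only if $\mathbf i$ has a closed walk;*
2. *$uvw^{-1}$ has as many cycles as $s_{i_1}\cdots s_{i_\ell}$.*

*Proof.* **Step 1: the grid.** Let $v=(m+\ell+1,\dots,r,1,\dots,m+\ell)$. In its wiring diagram, the $m+\ell$ strands on the left, called *rows*, cross the $m$ strands on the right, called *columns*. Let $\mathbf v$ move the rows across all the columns one row at a time, beginning with the rightmost. Order the rows by when they move. Name the columns so that each row meets them in the order $m,m-1,\dots,1$.

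Regard the entries of a permutation as tokens carried by the strands. In a move, both tokens remain on their strands. In a stay, the row and the column *exchange* tokens, and this is allowed exactly when the row's token is the larger. So a walk along $\mathbf v$ from a given start is described by a set $X$ of cells (row, column) at which exchanges occur. Two monotonicity properties follow.

* The token on a row decreases over time, and the token on a column increases.
* Each token visits rows in strictly increasing order and columns in strictly decreasing order.

**Step 2: the boundary conditions.** We build an ordered set of size $m+\ell$ and identify it with the set of rows. Start with an ordered set $R_0$ of size $m$. Write $R_t[j]$ for the $j$-th smallest element of $R_t$. For $t=1,\dots,\ell$, put
$$d_t=R_{t-1}[i_t],\qquad h_t=R_{t-1}[i_t+1].$$
Insert a new element $n_t$ immediately after $h_t$ in the order constructed so far, and let $R_t=(R_{t-1}\setminus\{d_t\})\cup\{n_t\}$. Then $R_t[i_t]=h_t$ and $R_t[i_t+1]=n_t$, and the other entries are unchanged.

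Define the initial and final arrangements $u$ and $w$ by the following table, where $1\le j\le m$ and $1\le t\le\ell$.

| token | starts on | ends on |
|---|---|---|
| $m+1-j$ | column $j$ | row $R_0[j]$ |
| $m+t$ | row $d_t$ | row $n_t$ |
| $r+1-j$ | row $R_\ell[j]$ | column $j$ |

Each strand has exactly one initial and one final token. For $0\le c\le r$, call a strand *active at $c$* if exactly one of these two tokens is $\le c$. Column $j$ is active exactly when $m+1-j\le c\le r-j$. At $c=m+t$ with $0\le t\le \ell$, all columns are active and the active rows are those of $R_t$.

**Step 3: from the grid to a closed walk.** Suppose $X$ describes a walk from $u$ to $w$. Let $X_c\subseteq X$ consist of the exchanges between a token $\le c$ and a token $>c$. By monotonicity, $X_c$ is a perfect matching between the rows and columns active at $c$. In particular $X_0=X_r=\emptyset$.

To pass from $X_{c-1}$ to $X_c$, one deletes the cells where token $c$ goes from a row to a column, and adds those where it goes from a column to a row. So any row that token $c$ leaves, and any column it enters, is active at $c-1$.

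Token $c=m+1-j$ starts on column $j$, and no smaller column is active at $c-1$. It therefore makes just one exchange, at $(R_0[j],j)$. Token $c=r+1-j$ ends on column $j$, and no larger column is active at $c-1$. It too makes just one exchange, at $(R_\ell[j],j)$. Hence
$$
\begin{aligned}
X_c&=\{(R_0[j],j):j\ge m+1-c\}&&(0\le c\le m),\\
X_c&=\{(R_\ell[j],j):j\le r-c\}&&(m+\ell\le c\le r).
\end{aligned}\tag{6}
$$
Define $x_t\in S_m$ for $0\le t\le\ell$ by
$$X_{m+t}=\{(R_t[j],x_t(j)):1\le j\le m\}.\tag{7}$$
By (6), $x_0=x_\ell=e$.

Now consider token $c=m+t$, and put $\alpha=x_{t-1}(i_t)$ and $\beta=x_{t-1}(i_t+1)$. The token leaves row $d_t$ at the cell $(d_t,\alpha)$. Any intermediate row that it visits belongs to $R_{t-1}$ and lies strictly between $d_t$ and $n_t$, so it must be $h_t$. There are thus two possible routes.

* The route $d_t\to\alpha\to n_t$ replaces $(d_t,\alpha)$ by $(n_t,\alpha)$. It gives $x_t=x_{t-1}s_{i_t}$.
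* The route $d_t\to\alpha\to h_t\to\beta\to n_t$ requires $\alpha>\beta$. It replaces $(d_t,\alpha),(h_t,\beta)$ by $(h_t,\alpha),(n_t,\beta)$, and gives $x_t=x_{t-1}$.

Therefore $(x_t)$ is a closed walk along $\mathbf i$.

**Step 4: the converse.** Given a closed walk $(x_t)$, define $X_c$ by (6) and (7), and let $X=\bigcup_c X_c$. Each $X_c$ is a perfect matching of the strands active at $c$. For $m<c\le m+\ell$, it arises from $X_{c-1}$ by one of the two replacements above.

It follows that the partner of each row, and of each column, weakly increases with $c$. So each cell of $X$ belongs to $X_c$ exactly for $c$ in an interval $[\lambda,\nu)$. List the cells of $X$ on a strand in the order in which the strand meets them.

* On a row, their intervals tile $[\text{final token},\text{initial token})$ from the top down.
* On a column, their intervals tile $[\text{initial token},\text{final token})$ from the bottom up.

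Start from $u$ and exchange exactly at the cells of $X$. By induction along $\mathbf v$, on arrival at a cell with interval $[\lambda,\nu)$ the row carries $\nu$ and the column carries $\lambda$. The exchange is allowed because $\nu>\lambda$. By the tilings, every strand ends with its prescribed final token. This proves (1).

**Step 5: cycles.** The arrangement $uv$ results from making no exchanges. So $uvw^{-1}$ sends the final token of each strand to its initial token.

Starting at token $m+1-j$, its iterates follow the strand of $\mathbf i$ that begins in position $j$, passing through $m+t$ whenever that strand moves right at step $t$. If the strand ends in position $j'$, the iterates then reach $r+1-j'$ and next $m+1-j'$. Every token lies on one of these chains. This proves (2). ∎

## 7. Proofs of Theorem B and Corollary C

A closed walk is a certificate of polynomial size, so realizability is in NP by Theorem A.

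Given a formula, apply Propositions 5 and 6 to obtain $u,v,w\in S_r$. A complete two-dimensional fan has $k\ge3$ rays, so we may put
$$(w_1,\dots,w_k)=(u,v,w^{-1},e,\dots,e).$$
Let $D>0$ be a common multiple of the determinants $\det(\xi_i,\xi_{i+1})$. On $\sigma_i$ take the $r$ linear functions $\mu$ with
$$\big(\mu(\xi_i),\mu(\xi_{i+1})\big)=\big(-Dw_i(p),-Dp\big),\qquad 1\le p\le r.$$
They are integral and have size $O(r)$. They define a regular multi-section $\mathbb L$ whose permutations are the $w_i$.

By Theorem A and Lemma 1(1), $\mathbb L$ is realizable exactly when there is a walk from $u$ to $w$ along $\mathbf v$. This happens exactly when the formula is satisfiable.

A combinatorial decomposition of $\mathbb L$ would split its slopes into two nonempty compatible systems. This would give a nonempty proper subset of the sheets over $\xi_1$ that is invariant under the monodromy $w_1\cdots w_k$. But this monodromy is the $r$-cycle $uvw^{-1}$. So $\mathbb L$ is combinatorially indecomposable, and Theorem B is proved.

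In the Hecke algebra, $T_xT_s=T_{xs}$ if $xs>x$, and $T_xT_s=qT_{xs}+(q-1)T_x$ otherwise. So the coefficient of $T_w$ in $T_uT_v$ is a sum of terms $q^a(q-1)^b$, one for each walk from $u$ to $w$ along $\mathbf v$. Setting $q=2$ shows that it is nonzero exactly when such a walk exists.

By Lemmas 1–3, such a walk exists exactly when there are flags $A,F,F'$ with
$$\operatorname{pos}(A,F)=u,\qquad\operatorname{pos}(F,F')=v,\qquad\operatorname{pos}(A,F')=w,$$
that is, when $w\in BuBvB$. Corollary C now follows from Propositions 5 and 6. ∎

## 8. Failure in dimension three

**Proposition 7.** *On suitable projective simplicial toric threefolds there exist*

1. *a rank four tropical vector bundle whose weights are not realizable over any field;*
2. *a rank two multi-section that is realizable over $\mathbb C$ but not over $\mathbb F_2$.*

*Proof.* Let $\Gamma$ be a simple triangle-free planar graph with at least four vertices. Label its vertices $x$ by flats $G_x$ of a rank $r$ matroid, so that adjacent flats are nested or complementary. Here *complementary* means that their ranks add up to $r$ and that together they span.

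Extend $\Gamma$ to a triangulation of the sphere, and stellarly subdivide the added edges. Then $\Gamma$ is an induced subgraph. By Steinitz's theorem, the triangulation is realized by the face fan of a rational simplicial polytope. Put $G_x=\emptyset$ at the new vertices.

Each maximal cone contains at most two vertices of $\Gamma$, and if there are two they are adjacent. So its three flats are spanned by subsets of one basis. For each element $b$ of this basis, define a slope by $\mu_b(\xi_x)=D$ if $b\in G_x$, and $\mu_b(\xi_x)=0$ otherwise. For sufficiently divisible $D>0$ these slopes are integral, and we obtain a tropical vector bundle.

By (2), its weights are realizable over $K$ exactly when the flats can be replaced by subspaces of $K^r$ of the same ranks, keeping the inclusion or complementarity along each edge of $\Gamma$.

(1) The Vámos matroid has rank four, and its ground set is the disjoint union of four pairs $L_1,\dots,L_4$. Its only dependent sets of size at most four are the five rank three flats $H_{ij}=L_i\cup L_j$ with $\{i,j\}\ne\{3,4\}$.

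Take the complete graph on $L_1,\dots,L_4$ and subdivide five of its edges by the $H_{ij}$. The remaining edge joins the complementary flats $L_3$ and $L_4$. For $j=3,4$, add a vertex inside the face $12j$, join it to $H_{1j}$ and $H_{2j}$, and label it by a point of $L_1$. This point lies in $H_{1j}$ and is complementary to $H_{2j}$. The resulting graph is planar and triangle-free.

In a realization, $K^4=L_3\oplus L_4$, and the added vertices force $H_{13}\ne H_{23}$ and $H_{14}\ne H_{24}$. For $i=1,2$, the plane $L_i$ shares a hyperplane with each of $L_3$ and $L_4$, so it meets both. Hence $L_i=a_i\oplus b_i$ with lines $a_i\subset L_3$ and $b_i\subset L_4$. Then $H_{i3}=L_3\oplus b_i$ and $H_{i4}=a_i\oplus L_4$. It follows that $a_1\ne a_2$ and $b_1\ne b_2$, so $L_1+L_2=K^4$. This contradicts $L_1,L_2\subset H_{12}$.

(2) Label the vertices of the complete graph on four vertices by distinct lines in $\mathbb C^2$. Subdivide each edge once, and give the new vertex the label of one of its endpoints. A realization over $K$ is a choice of four distinct points of $\mathbb P^1(K)$, which is impossible for $K=\mathbb F_2$. ∎
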